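\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Inverse scattering from a cusp]{Meromorphic functions, moments of the area, and inverse scattering from a cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isozaki, Kurylev and Lassas proved that an asymptotically hyperbolic surface with conical singularities is determined by the generalized S-matrix of one cusp. We give a short proof which uses neither the wave equation nor Tataru's unique continuation theorem. The S-matrix determines an algebra of meromorphic functions on the conformal compactification of the surface, together with the $L^2$-norms of their imaginary parts. An algebraic identity turns these norms into moments of the area measure. The Stone--Weierstrass theorem then produces the isometry on the whole surface at once.
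\end{abstract}

\maketitle

\section{Introduction}

\subsection{Assumptions on the manifold}
Put $S^r=\R/2\pi r\Z$. We work with the surfaces of \cite{IKL}. Thus $\M$ is a connected orientable smooth surface without boundary, covered by a relatively compact open set $\mathcal K$ and disjoint ends $\M_1,\dots,\M_N$, with the following properties.

\medskip\noindent
{\bf (A-1)} {\it There are a finite set $\M_{sing}\subset\mathcal K$ and a smooth Riemannian metric $g$ on $\M_{reg}=\M\setminus\M_{sing}$.}

\medskip\noindent
{\bf (A-2)} {\it Each $p\in\M_{sing}$ is the center of polar coordinates $(r,\theta)\in(0,\epsilon_p)\times S^1$ in which
\begin{equation}\label{cone}
g=dr^2+C_p\,r^2\big(1+h_p(r,\theta)\big)\,d\theta^2 .
\end{equation}
Here $0<C_p\neq1$, and $h_p$ is smooth and tends to $0$ uniformly as $r\to0$.}

\medskip\noindent
{\bf (A-3)} {\it For some $\mu\ge1$, the ends $\M_\ell$, $\ell\le\mu$, are cusps: $\M_\ell=S^{r_\ell}\times(1,\infty)$ and $g=y^{-2}(dx^2+dy^2)$.}

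\medskip\noindent
{\bf (A-4)} {\it The remaining ends are regular: $\M_\ell=S^{r_\ell}\times(0,1)$ and
$$
g=y^{-2}\big(dx^2+dy^2+a_1\,dx^2+a_2\,dx\,dy+a_3\,dy^2\big),
$$
where $|\partial_x^\alpha(y\partial_y)^na_m|\le C_{\alpha n}(1+|\log y|)^{-n-1-\epsilon_0}$ for all $\alpha,n$ and some $\epsilon_0>0$.}

\medskip
As usual, it is understood that deleting $\{y>2\}$ from each cusp and $\{y<1/2\}$ from each regular end leaves a compact set. We orient $\M$ by the coordinates $(x,y)$ of $\M_1$, and we take all polar coordinates positively oriented.

Let $H$ be the self-adjoint realization of $-\Delta_g-1/4$ with form domain $H^1(\M)$, and let $R(z)=(H-z)^{-1}$. The ends are complete, the metric \eqref{cone} is comparable to the Euclidean one, and a point of the plane has zero capacity. Hence $C_0^\infty(\M_{reg})$ is dense in $H^1(\M)$, and
\begin{equation}\label{domain}
D(H)=\{u\,;\ u,\ |\nabla u|,\ \Delta_gu\in L^2(\M_{reg})\},
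\end{equation}
where derivatives are distributions on $\M_{reg}$.

\subsection{Inverse scattering from a cusp}
The physical S-matrix of a cusp is a single number at each energy. Isozaki, Kurylev and Lassas \cite{IKL} enlarged it by admitting exponentially growing waves, and proved that the resulting operator ${\bf S}_{11}(k)$ determines $\M$. The result was extended to orbifolds of any dimension in \cite{IKL2}, and to more general ends and conic singularities in \cite{IL}.

These proofs rest on the boundary control method of Belishev and Belishev--Kurylev \cite{Be87,BeKu92}, and hence on Tataru's unique continuation theorem for the wave equation \cite{Ta}. So does the recent work \cite{HL} on Gel'fand's problem for compact singular spaces. In \cite{IKL} the surface is rebuilt ball by ball. At each step one continues Green's function, solves a boundary spectral problem, and detects conical points by computing areas of domains of influence.

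\subsection{Main result}
The operator ${\bf S}_{11}(k)$ maps the coefficients of a growing solution of the Helmholtz equation in $\M_1$ to those of the outgoing response. Its definition is recalled in \S\ref{defS}. We give a new proof of the main theorem of \cite{IKL}.

\begin{theorem}[{\cite[Theorem 1.1]{IKL}}]\label{main}
Let $\M^{(1)}$ and $\M^{(2)}$ satisfy {\rm (A-1)--(A-4)}. Assume that $r_1^{(1)}=r_1^{(2)}$ and that
$$
{\bf S}^{(1)}_{11}(k)={\bf S}^{(2)}_{11}(k)\quad\text{for all }k>0\text{ with }k^2\notin\sigma_p(H^{(1)})\cup\sigma_p(H^{(2)}).
$$
Then there is a map $\Phi:\M^{(1)}\to\M^{(2)}$ with the following properties.
\begin{enumerate}
\item $\Phi$ is a homeomorphism.
\item $\Phi(\M^{(1)}_{sing})=\M^{(2)}_{sing}$.
\item $\Phi:\M^{(1)}_{reg}\to\M^{(2)}_{reg}$ is a Riemannian isometry.
\item For each $p\in\M^{(1)}_{sing}$ we have $C^{(1)}_p=C^{(2)}_{\Phi(p)}$, and there is $\beta\in S^1$ such that $h^{(1)}_p(r,\theta)=h^{(2)}_{\Phi(p)}(r,\theta+\beta)$.
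\end{enumerate}
\end{theorem}

The orientation convention for polar coordinates matters only in (4). Without it one must also allow $\beta-\theta$, since reversing $\theta$ on one surface does not affect the hypothesis.

In two dimensions a metric consists of a conformal structure and an area element. Harmonic functions see the first, and their $L^2$-norms see the second. We show that ${\bf S}_{11}$ determines an algebra $\A$ of meromorphic functions, together with the integrals of $(\Im F)^2$, $F\in\A$. By the identity \eqref{key} below, it then determines the moments of the measures $(\Im F)^2dS$ with respect to the real parts of elements of $\A$. The surface appears as the support of the resulting measure. No step-by-step continuation is needed, and the conical points enter the construction only as removable singularities. The argument is specific to dimension two.

Several ideas come from the Calder\'on problem. The conformal class of a compact surface was recovered from its harmonic functions by Lassas and Uhlmann \cite{LU}, and from its algebra of holomorphic functions by Belishev \cite{Be03}. The closest work is that of Badanin, Belishev and Korikov \cite{BBK}. They use functions which are real on the inaccessible boundary, and the double of the surface. They also use $F^2$ to show that a harmonic conjugate is single-valued, and the proof of Lemma \ref{algebra} contains a variant of this device. Embedding a manifold by harmonic functions goes back to \cite{LU,LTU}. For the Stone--Weierstrass theorem as a tool for products of harmonic functions, see \cite{LS}. A reduction of scattering data to interior sources also appears in \cite{IL}. What we add is the moment argument of \S\ref{moments} and \S\ref{isometry}, which gives the points, the conformal structure and the area together.

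None of the results of these papers is used below. From scattering theory we need only the definition of ${\bf S}_{11}(k)$. The other tools are classical: the spectral theorem, interior elliptic estimates, Hardy's inequality, boundary uniqueness for bounded holomorphic functions, the conformal classification of rings, and the Riemann--Roch and Stone--Weierstrass theorems.

In \S2 we compactify $\M$ and introduce $\A$. In \S3 we use the S-matrix to transfer solutions from one surface to the other. Theorem \ref{main} is proved in \S4.

We write $dS$ for the area measure, and $(\ ,\ )$, $\|\cdot\|$ for the inner product and the norm of $L^2(\M,dS)$. The superscript $(j)$, $j=1,2$, refers to $\M^{(j)}$. The two cusps $\M_1^{(j)}$ are identified through their coordinates, and
$$
U=\{y>2\}\subset\M_1 .
$$
Functions supported in $\M_1$ are extended by zero to either surface.

\section{Conformal structure of surfaces with conical singularities}

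\subsection{Compactification}
Isothermal coordinates make $\M_{reg}$ a Riemann surface. Harmonic functions and the Dirichlet integral $\int|\nabla u|^2dS$ depend only on this structure.

\begin{lemma}\label{compact}
One obtains a compact Riemann surface $X$, with possibly empty boundary, by adding to $\M_{reg}$ a point for each singular point, a point for each cusp, and a boundary circle for each regular end.
\end{lemma}

\noindent{\bf Proof.}
Put $t=-\log r$ near a singular point, $t=y$ in a cusp, and $t=-y$ in a regular end. Each end of $\M_{reg}$ then has a cylindrical neighborhood $\{t_0<t<T\}$ on which $r^{-2}g$, respectively $y^2g$, lies between two positive constant multiples of the flat metric. We have $T=\infty$ in the first two cases and $T=0$ in the third.

By the uniformization theorem, the cylinder is conformal to a ring $\{a<|w|<b\}$, $0\le a<b\le\infty$, with $|w|\to a$ as $t\to T$. Fix $t_1\in(t_0,T)$. The ring $\{t_1<t<T\}$ has infinite modulus exactly when $a=0$. By Gr\"otzsch's inequality \cite{Ah}, comparable metrics give comparable moduli, so this modulus is comparable to $T-t_1$. Thus $a=0$ exactly when $T=\infty$. Now add the set $\{|w|=a\}$ to each end. \qed

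\medskip
We regard $\M$ as a subset of $X$, and let $dS$ vanish on $X\setminus\M_{reg}$. The point added to $\M_1$ is denoted by $P$. The function $e^{i(x+iy)/r_1}$ is a holomorphic coordinate at $P$.

\subsection{Meromorphic functions}

\begin{definition}
Let $\A$ be the real algebra of functions which are holomorphic on $X\setminus\{P\}$ up to the boundary, are real on $\partial X$, and have at most a pole at $P$.
\end{definition}

\begin{lemma}\label{separate}
{\rm (1)} The functions $\Re F$, $F\in\A$, separate the points of $X\setminus\{P\}$.

\noindent
{\rm (2)} For each interior point $p\ne P$ of $X$ there is $F\in\A$ with $F(p)=i$ and $dF(p)\neq0$.
\end{lemma}

\noindent{\bf Proof.}
On a closed Riemann surface, a meromorphic function with no pole other than $P$ can be given arbitrary values and first derivatives at finitely many other points. This follows from the Riemann--Roch theorem \cite{Fo}, and settles the case $\partial X=\emptyset$.

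Otherwise, take such a function $G$ on the double of $X$, and let $\sigma$ be the reflection of the double. Then $F=G+\overline{G\circ\sigma}$ belongs to $\A$. To separate $p$ from $q$, let $G$ be $1$ at $p$ and $0$ at the other points of $\{p,\sigma p,q,\sigma q\}$. Then $F(p)\in\{1,2\}$ and $F(q)=0$. For (2), prescribe $G(p)=i$, $dG(p)\ne0$, $G(\sigma p)=0$ and $dG(\sigma p)=0$. \qed

\medskip
The next lemma links $\A$ to $H$. Fix a real function $\eta$ on $\M$ which equals $1$ outside $\M_1\cap\{y>3\}$, is a smooth function of $y$ in $\M_1$, and vanishes there for $y\ge4$.

\begin{lemma}\label{link}
Let $F$ be holomorphic on $\M_{reg}$, with at most a pole at $P$. Then $F$ extends to an element of $\A$ if and only if $\eta\Im F\in D(H)$.
\end{lemma}

\noindent{\bf Proof.}
Put $u=\eta\Im F$, so that $\Delta_gu\in C_0^\infty(U)$. Suppose $F\in\A$. Then $u$ is smooth on the compact surface $X$, so it is bounded and has finite Dirichlet integral. Away from the infinities of the regular ends, $\M$ has finite area. In a regular end, $u\to0$ as $y\to0$ and $dS$ is comparable to $y^{-2}dx\,dy$. For small $\delta$, Hardy's inequality gives
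$$
\int_{y<\delta}u^2\,\frac{dx\,dy}{y^2}\le4\int_{y<\delta}|\partial_yu|^2\,dx\,dy\le C\|\nabla u\|^2 .
$$
Thus $u\in L^2$, and $u\in D(H)$ by \eqref{domain}.

Conversely, let $u\in D(H)$. Near each added point other than $P$, the function $F$ has finite Dirichlet integral, so its Laurent series has no negative powers. In a regular end, consider the box $B=\{|x-x_0|<y_0/2,\ |y-y_0|<y_0/2\}$ for small $y_0$. After dilation by $1/y_0$, (A-4) shows that the equation $\Delta_gu=0$ on $B$ is uniformly elliptic, with coefficients uniformly bounded in $C^1$. The interior estimate gives
$$
|u(x_0,y_0)|^2\le C\int_B u^2\,dS\to0\qquad(y_0\to0),
$$
uniformly in $x_0$. Hence $\Im F\to0$ at $\partial X$, and the Schwarz reflection principle shows that $F\in\A$. \qed

\section{Generalized S-matrix}

\subsection{Definition}\label{defS}
Let $\Re k>0$ and $\Im k\geq0$. In the $n$-th Fourier mode on $\M_1$, the equation $(-\Delta_g-1/4-k^2)u=0$ has the following basis of solutions, analytic in $k$:
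\begin{align*}
\phi_0&=y^{1/2-ik}, & \phi_n&=e^{inx/r_1}y^{1/2}I_{-ik}(|n|y/r_1)\quad(n\neq0),\\
\psi_0&=y^{1/2+ik}, & \psi_n&=e^{inx/r_1}y^{1/2}K_{ik}(|n|y/r_1)\quad(n\neq0).
\end{align*}
Let $\chi(y)$ be a smooth function on $\M_1$ with $\chi=0$ for $y\le3/2$ and $\chi=1$ for $y\ge2$. The function
$$
f_n(k)=(-\Delta_g-1/4-k^2)(\chi\phi_n)
$$
is supported in $\{3/2\le y\le2\}$ and is the same for both surfaces. If $\Im k>0$, then $\psi_0$ and $|\nabla\psi_0|$ are square integrable on $U$. For $n\ne0$, $\psi_n$ and its derivatives decay exponentially. Hence
\begin{equation}\label{decay}
\chi\psi_n\in D(H)\qquad(n\in\Z,\ \Im k>0).
\end{equation}

Now let $k>0$ and $k^2\notin\sigma_p(H)$. The wave with incoming part $\phi_n$ is $\chi\phi_n-R(k^2+i0)f_n(k)$, where $R(k^2+i0)f_n(k)$ is the limit of $R(k^2+i\epsilon)f_n(k)$ as $\epsilon\downarrow0$, taken weakly in $L^2_{loc}$. On $U$ one expands
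$$
R(k^2+i0)f_n(k)=\sum_{m\in\Z}b_m\psi_m .
$$
By definition \cite[\S4]{IKL}, ${\bf S}_{11}(k)$ maps the $n$-th unit sequence to $(b_m)$. The existence of the limit is presupposed by the statement of Theorem \ref{main}, and we need no estimates for it. The hypothesis of the theorem, assumed from now on, therefore gives
\begin{equation}\label{data}
R^{(1)}(k^2+i0)f_n(k)=R^{(2)}(k^2+i0)f_n(k)\quad\text{on }U
\end{equation}
for all $n\in\Z$ and all $k>0$ with $k^2\notin\sigma_p(H^{(1)})\cup\sigma_p(H^{(2)})$.

\subsection{Generalized S-matrix and spectral measures}
We use the following classical fact. {\it If the Cauchy transform $\int(\lambda-z)^{-1}d\nu(\lambda)$ of a finite complex measure on $\R$ has vertical limit zero from above on a set of positive Lebesgue measure, then it vanishes for $\Im z>0$.} Indeed, it is a linear combination of four holomorphic functions with nonnegative imaginary part. It is therefore a quotient of bounded holomorphic functions, and the Riesz--Nevanlinna uniqueness theorem applies \cite[Theorem 2.2]{Du}.

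\begin{lemma}\label{spectral}
For all $f,\varphi\in L^2(U)$ and all bounded Borel functions $b$ on $\R$,
$$
\big(b(H^{(1)})f,\varphi\big)=\big(b(H^{(2)})f,\varphi\big).
$$
\end{lemma}

\noindent{\bf Proof.}
For $f,\varphi$ supported in $\M_1$, put
$$
Q(z;f,\varphi)=(R^{(1)}(z)f,\varphi)-(R^{(2)}(z)f,\varphi).
$$
First let $\varphi\in C_0^\infty(U)$, and let $f\in C_0^\infty(U)$ belong to the $n$-th Fourier mode. For $\Re\kappa>0$ and $\Im\kappa\ge0$, the equation
$$
(-\Delta_g-1/4-\kappa^2)w=f
$$
is an ordinary differential equation in this mode. Let $w$ be its solution vanishing for $y\le2$. For large $y$ we have $w=c(\kappa)\phi_n+c'(\kappa)\psi_n$, where $\phi_n,\psi_n$ are taken at $\kappa$ and $c(\kappa)$ is continuous.

If $\Im\kappa>0$, then $w-c(\kappa)\chi\phi_n$ belongs to both domains $D(H^{(j)})$ by \eqref{decay}. It therefore equals $R^{(j)}(\kappa^2)\big(f-c(\kappa)f_n(\kappa)\big)$ for both $j$, and so
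\begin{equation}\label{Q}
Q(\kappa^2;f,\varphi)=c(\kappa)\,Q(\kappa^2;f_n(\kappa),\varphi).
\end{equation}
Take $k$ as in \eqref{data}, put $\kappa^2=k^2+i\epsilon$, and let $\epsilon\downarrow0$. Since $k^2$ is not an eigenvalue, the spectral theorem gives
$$
\big|\big(R^{(j)}(\kappa^2)(f_n(\kappa)-f_n(k)),\varphi\big)\big|\le C\epsilon\,\|R^{(j)}(k^2-i\epsilon)\varphi\|\to0 .
$$
By \eqref{data} and \eqref{Q}, $Q(k^2+i\epsilon;f,\varphi)\to0$. This holds for all but countably many $k>0$, and $Q(\cdot\,;f,\varphi)$ is the Cauchy transform of a finite measure. Hence $Q(z;f,\varphi)=0$ for $\Im z>0$.

By linearity and density this extends to all $f,\varphi\in L^2(U)$, and by taking adjoints to $\Im z<0$. The Stieltjes inversion formula now shows that the two spectral measures of the pair $f,\varphi$ coincide. \qed

\subsection{Transfer of solutions}

\begin{lemma}\label{transfer}
Let $u\in D(H^{(1)})$, and assume that $\Delta_gu$ vanishes outside $U$. Then there is $\widetilde u\in D(H^{(2)})$ such that
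$$
\Delta_g\widetilde u=\Delta_gu,\qquad \widetilde u=u\ \text{ on }U,\qquad \|\widetilde u\|=\|u\| .
$$
\end{lemma}

\noindent{\bf Proof.}
Let $\mathcal H^{(j)}$ be the closed span of the vectors $b(H^{(j)})f$, where $f\in L^2(U)$ and $b$ is a bounded Borel function. This subspace contains $L^2(U)$ and reduces $H^{(j)}$. By Lemma \ref{spectral}, the map $b(H^{(1)})f\mapsto b(H^{(2)})f$ preserves inner products. It extends to a unitary operator $W:\mathcal H^{(1)}\to\mathcal H^{(2)}$ which intertwines the two Laplacians and is the identity on $L^2(U)$.

Let $u'$ be the component of $u$ orthogonal to $\mathcal H^{(1)}$. Since $\Delta_gu\in L^2(U)\subset\mathcal H^{(1)}$, we have $\Delta_gu'=0$, and so $\|\nabla u'\|^2=-(\Delta_gu',u')=0$. Thus $u'$ is constant. It is orthogonal to $L^2(U)$, so it is zero.

We may therefore put $\widetilde u=Wu$. Then $\|\widetilde u\|=\|u\|$ and $\Delta_g\widetilde u=W\Delta_gu=\Delta_gu$. Finally, $(\widetilde u,\varphi)=(Wu,W\varphi)=(u,\varphi)$ for all $\varphi\in L^2(U)$. \qed

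\section{Uniqueness of inverse scattering}

\subsection{Determination of the algebra}
Let $Y^{(j)}$ be the compact set $X^{(j)}\setminus(U\cup\{P\})$.

\begin{lemma}\label{algebra}
Each $F\in\A^{(1)}$ agrees on $U$ with a unique $\widetilde F\in\A^{(2)}$. The map $F\mapsto\widetilde F$ is an isomorphism of real algebras, and
\begin{equation}\label{norm}
\int_{Y^{(1)}}(\Im F)^2\,dS=\int_{Y^{(2)}}(\Im\widetilde F)^2\,dS<\infty .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
By Lemma \ref{link}, we can apply Lemma \ref{transfer} to $u=\eta\Im F$. The function $(1-\eta)\Im F$ is supported in $U$, so we can define
$$
v_F=\widetilde u+(1-\eta)\Im F\quad\text{on }\M^{(2)}_{reg}.
$$
Then $v_F$ is harmonic, $v_F=\Im F$ on $U$, and $\eta v_F=\widetilde u$.

We claim that $F|_U$ continues to a holomorphic function $\widetilde F$ on $\M^{(2)}_{reg}$. This is clear if $F$ is constant. Otherwise, consider the holomorphic $1$-forms $\partial v_F$ and $\partial v_{F^2}$. On $U$ they equal $dF/2i$ and $2F\,dF/2i$. Hence
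$$
\widetilde F=\frac{\partial v_{F^2}}{2\,\partial v_F}
$$
is meromorphic on $\M^{(2)}_{reg}$ and equals $F$ on $U$. The relation $d\widetilde F=2i\,\partial v_F$ holds on $U$, and therefore everywhere. Thus $\widetilde F$ has no poles, which proves the claim.

The harmonic functions $\Im\widetilde F$ and $v_F$ agree on $U$, so they are equal. Hence $\eta\Im\widetilde F=\widetilde u\in D(H^{(2)})$, and $\widetilde F\in\A^{(2)}$ by Lemma \ref{link}. By the identity theorem, $\widetilde F$ is unique and $F\mapsto\widetilde F$ respects sums and products. Exchanging the surfaces gives the inverse map. Finally, \eqref{norm} follows by subtracting the integrals over $U$ from $\|u\|^2=\|\widetilde u\|^2$. \qed

\subsection{Moments of the area measure}\label{moments}

\begin{lemma}\label{moment}
For all $n\ge0$ and all $F_1,F_2,G_1,\dots,G_n\in\A^{(1)}$,
$$
\int_{Y^{(1)}}\Big(\prod_{m=1}^n\Re G_m\Big)\Im F_1\,\Im F_2\,dS
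=\int_{Y^{(2)}}\Big(\prod_{m=1}^n\Re\widetilde G_m\Big)\Im\widetilde F_1\,\Im\widetilde F_2\,dS .
$$
\end{lemma}

\noindent{\bf Proof.}
The integrals converge by \eqref{norm}, because the real parts are bounded on $Y^{(j)}$. The case $n=0$ is the polarized form of \eqref{norm}. Any three complex numbers satisfy
\begin{equation}\label{key}
\begin{split}
2\Re G\,\Im F_1\,\Im F_2={}&\Im(GF_1)\,\Im F_2+\Im F_1\,\Im(GF_2)\\
&-\Im G\,\Im(F_1F_2),
\end{split}
\end{equation}
as one checks from $\Im(ab)=\Re a\,\Im b+\Im a\,\Re b$. Apply this with $G=G_n$ on the left side of the lemma, and with the corresponding functions on the right. Since $F\mapsto\widetilde F$ is multiplicative, the assertion for $n$ reduces to three instances of the assertion for $n-1$. \qed

\subsection{Construction of the isometry}\label{isometry}

\begin{lemma}\label{map}
There is a homeomorphism $\Phi:X^{(1)}\to X^{(2)}$ which is the identity on $U$ and is biholomorphic between the interiors. It satisfies $\Phi^*g^{(2)}=g^{(1)}$ at every $p\in\M^{(1)}_{reg}$ with $\Phi(p)\in\M^{(2)}_{reg}$.
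\end{lemma}

\noindent{\bf Proof.}
Give $\R^{\A^{(1)}}$ the product topology, and map $Y^{(1)}$ and $Y^{(2)}$ into it by
$$
E^{(1)}(p)=\big(\Re G(p)\big)_{G\in\A^{(1)}},\qquad
E^{(2)}(q)=\big(\Re\widetilde G(q)\big)_{G\in\A^{(1)}} .
$$
By Lemma \ref{separate}(1), each $E^{(j)}$ is a homeomorphism onto a compact set $Z^{(j)}$. Fix a nonconstant $F\in\A^{(1)}$. By Lemma \ref{moment},
\begin{equation}\label{push}
\int_{Y^{(1)}}(\varphi\circ E^{(1)})\,(\Im F)^2\,dS=\int_{Y^{(2)}}(\varphi\circ E^{(2)})\,(\Im\widetilde F)^2\,dS
\end{equation}
whenever $\varphi$ is a polynomial in finitely many coordinates. By the Stone--Weierstrass theorem, \eqref{push} holds for every continuous $\varphi$ on $Z^{(1)}\cup Z^{(2)}$.

The nonconstant harmonic functions $\Im F$ and $\Im\widetilde F$ are nonzero almost everywhere, and every nonempty open subset of $Y^{(j)}$ has positive area. If one of the sets $Z^{(j)}$ had a point outside the other, we could take $\varphi\ge0$ positive at that point and zero on the other set. This would contradict \eqref{push}. Thus $Z^{(1)}=Z^{(2)}$, and
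$$
\Phi=(E^{(2)})^{-1}\circ E^{(1)}:Y^{(1)}\to Y^{(2)}
$$
is a homeomorphism. It is the identity on the circle $\{y=2\}$, where $E^{(1)}=E^{(2)}$. Extending it by the identity on $U\cup\{P\}$, we get a homeomorphism $X^{(1)}\to X^{(2)}$. It maps interior to interior, by invariance of domain.

We have $\Re\widetilde G\circ\Phi=\Re G$ for all $G\in\A^{(1)}$. Applying this also to $G^2$, we find $|\Im\widetilde G\circ\Phi|=|\Im G|$. Given an interior point $p\neq P$, use Lemma \ref{separate}(2) to choose $G$ so that $\widetilde G$ is a local coordinate at $\Phi(p)$ with value $i$ there. Near $p$ neither imaginary part vanishes, so by continuity
$$
\Phi=\widetilde G^{-1}\circ G\quad\text{near }p,\qquad\text{or}\qquad\Phi=\widetilde G^{-1}\circ\overline G\quad\text{near }p .
$$
Thus $\Phi$ is holomorphic or antiholomorphic near each interior point. The two cases occur on disjoint open sets, the interior is connected, and $\Phi$ is the identity on $U$. Hence $\Phi$ is holomorphic. Being bijective, it is biholomorphic.

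Consequently $\Phi^*g^{(2)}=\rho\,g^{(1)}$ on $\M^{(1)}_{reg}\cap\Phi^{-1}(\M^{(2)}_{reg})$, with $\rho$ smooth and positive. Changing variables in \eqref{push} gives
$$
(\Im F)^2\,dS=\rho\,(\Im F)^2\,dS\quad\text{on }Y^{(1)}.
$$
Hence $\rho=1$ there. On $U$ this is trivial. \qed

\subsection{Recognition of singular points}
By Lemma \ref{map}, $\Phi$ is an isometry on a punctured neighborhood of every interior point of $X^{(1)}$. Each point of $\M$ is the endpoint of a curve of finite length in its punctured neighborhood, while a point added to a cusp is not. Therefore $\Phi(\M^{(1)})=\M^{(2)}$, which proves (1) of Theorem \ref{main}.

Let $p\in\M^{(1)}$ and $q=\Phi(p)$. Take polar coordinates \eqref{cone} at both points. At a regular point we use geodesic polar coordinates, which have the form \eqref{cone} with constant $1$. A short radial segment from $p$ of length $r$ is mapped to a curve from $q$ of the same length. Since $|dr|=1$, this gives $r\circ\Phi\le r$ near $p$. The same argument for $\Phi^{-1}$ gives $r\circ\Phi=r$. Hence $\Phi$ preserves $\nabla r=\partial_r$, and for small $r$
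$$
\Phi(r,\theta)=(r,\vartheta(\theta)),
$$
where $\vartheta$ is an orientation preserving diffeomorphism of $S^1$. Comparing the coefficients of $d\theta^2$, we obtain
\begin{equation}\label{angle}
C^{(1)}_p\big(1+h^{(1)}_p(r,\theta)\big)=C^{(2)}_q\big(1+h^{(2)}_q(r,\vartheta(\theta))\big)\,\vartheta'(\theta)^2 .
\end{equation}
Letting $r\to0$ shows that $\vartheta'$ is the constant $(C^{(1)}_p/C^{(2)}_q)^{1/2}$. Its integral over $S^1$ is $2\pi$, so $C^{(1)}_p=C^{(2)}_q$ and $\vartheta(\theta)=\theta+\beta$.

A point is singular exactly when its constant differs from $1$. This proves (2), and (3) then follows from Lemma \ref{map}. Finally, radial lines are geodesics, so $\Phi(r,\theta)=(r,\theta+\beta)$ and \eqref{angle} remain valid for all $r<\min(\epsilon_p,\epsilon_q)$. This proves (4) and completes the proof of Theorem \ref{main}. \qed

\end{document}
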